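\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\qu}{/\!/}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\pa}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Guillemin's formula characterizes toric K\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

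\begin{abstract}
We show that a metric on a possibly singular toric variety is a K\"ahler
quotient of a smooth K\"ahler manifold by a compact Lie group if and only
if its dual potential is strictly convex on the faces and is given, up to
a smooth term, by Guillemin's formula for a possibly redundant system of
inequalities. For quotients of flat spaces and flag manifolds the formula
is exact.
\end{abstract}
\maketitle

\section{Introduction}

Fix a torus $G$ of dimension $n$, and write $\fg$, $\Z_G$ and $\Z_G^*$ for
its Lie algebra, integral lattice and weight lattice. Let $P\subset\fg^*$
be an $n$-dimensional polyhedral set with rational normals and at least one
vertex. It need not be simple or bounded. Its normal fan defines a normal
toric variety $M_P$ with open orbit $G^\C$. We write the characters of
$G^\C$ as $\chi^m=e^{\pa mw}$ and put $s=w+\bar w\in\fg$.

A \emph{dual potential} on $P$ is a continuous function $g:P\to\R$, smooth
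with positive definite Hessian on the interior $\mathring P$, such that
$dg:\mathring P\to\fg$ is onto. Its Legendre--Fenchel dual
$f(s)=\sup_P(\pa\eta s-g(\eta))$ defines an invariant K\"ahler form
$\omega_g=\ddb f$ on $G^\C$, with moment map $\eta=df$. Call an affine
function on $\fg^*$ \emph{admissible} if it is nonnegative on $P$ and has
the form
\[
\ell=u-\lambda,\qquad 0\neq u\in\Z_G,\quad \lambda\in\R .
\]
We do not ask that $u$ be primitive or that $\ell$ vanish on a facet.

Delzant's construction presents $M_P$ as a quotient of flat $\C^N$ by a
subgroup of $\T^N$. Burns, Guillemin and Lerman \cite{BGL} proved that the
resulting metric has dual potential $\sum\ell_j\log\ell_j$, summed over the
primitive equations of the facets. They found a similar formula for
quotients of the Fubini--Study metric.

In this paper we treat all presentations of $M_P$ as a K\"ahler quotient.
Our main result, Theorem~\ref{thm-main}, says that \emph{$(M_P,\omega_g)$
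is a K\"ahler quotient of some smooth K\"ahler manifold $X$ by some compact
Lie group $K$ if and only if
\begin{equation}\label{eq-g}
g=\sum_{j=1}^N\ell_j\log\ell_j+h,\qquad
\ell_j=u_j-\lambda_j\ \text{admissible},\quad h\in C^\infty(P),
\end{equation}
and $g$ has positive definite Hessian on every open face.} Here
$C^\infty(P)$ consists of the restrictions of smooth functions on $\fg^*$.
The K\"ahler form is then
\begin{equation}\label{eq-omega}
\omega_g=\ddb\Big(\sum_{j=1}^N\big(\lambda_j\log(u_j-\lambda_j)+u_j\big)
+\pa\eta{dh}-h\Big).
\end{equation}
The metric on $X$ is arbitrary, $K$ may be nonabelian or disconnected, and
the level may be singular. Moreover $G$ is \emph{not} assumed to act on
$X$. Our second result, Theorem~\ref{thm-flat}, says that \emph{the toric
quotients of flat spaces, flag manifolds and their products are exactly the
metrics for which $h$ can be taken affine}. Thus the formula of \cite{BGL}
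holds without a correction term for every toric quotient of a unitary
representation. Terms that do not come from facets can be unavoidable, even
when $M_P=\C^n$ (Example~\ref{ex-minors}).

The formula goes back to Guillemin \cite{G}, who considered Delzant
polytopes. Other derivations are in \cite{CDG,BG}. Abreu \cite{A1,A2}
showed that all toric metrics on compact toric manifolds and orbifolds are
obtained by adding a smooth function to the sum over the facets; the
formulation by convexity on faces is Donaldson's \cite{Do}. These results
concern simple polytopes, and Theorem~\ref{thm-main} is their counterpart
for arbitrary singularities. The computations in \cite{CDG,BGL} rest on the
fact that reducing a \emph{toric} manifold restricts its dual potential to
an affine subspace. We use this idea to construct quotients. It is of no
help in the opposite direction, since $X$ has no dual potential.

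Instead we observe that reduction preserves Shimura's nearly holomorphic
functions \cite{Sh}, and that on a toric variety their averages are
polynomials in the moment map. We then borrow two classical arguments. One
is the Gaussian approximation of Baouendi and Treves \cite{BT}. The other
is the factorization argument behind Sato's theorem on $a$-functions of
prehomogeneous vector spaces \cite{Sa} and the Horn uniformization of
Kapranov \cite{Ka} and Huh \cite{Hu}. In the special case where $X$ is a
vector space on which $K$ and a lift of $G$ act linearly, with an open
orbit of the complexified group, the product formula in
Theorem~\ref{thm-flat} is essentially Sato's theorem in metric language.

\section{K\"ahler quotients and nearly holomorphic functions}

Let a compact Lie group $K$ act on a K\"ahler manifold $(X,\omega_X)$ by
holomorphic isometries, with equivariant moment map $\mu$. We absorb the
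level into $\mu$, and put $Z=\mu^{-1}(0)$ and $X\qu K=Z/K$. An invariant
function $E$ induces a function $E\red$ on $Z/K$. We use the following
standard facts; see \cite{SL,Sj,HL,HHuL} and, for actions that do not
extend to $K^\C$, also \cite{HS}.

\begin{enumerate}
\item[(Q1)] $X\qu K$ is a normal complex space, whose holomorphic functions
come from invariant holomorphic functions near $Z$. Every $x\in Z$ has an
invariant neighborhood on which the projection extends to an invariant
holomorphic map $\pi$ to $X\qu K$, and on which $\omega_X$ and $\mu$ have
an invariant potential $\rho$. This means that $\omega_X=\ddb\rho$ and that
$\pa\mu\xi$ is, up to a universal factor, the derivative of $\rho$ along
$J\xi_X$.
\item[(Q2)] The orbit type strata of $X\qu K$ form a locally finite complex
analytic stratification. Each stratum is K\"ahler, with local potentials
$\rho\red$. On each stratum, $E\mapsto E\red$ preserves Poisson brackets.
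\item[(Q3)] Let $x\in Z$, $H=K_x$ and $V=(\fk^\C\cdot x)^\perp\subset T_xX$.
There are $H$-equivariant holomorphic embeddings of germs $(V,0)\to(X,x)$
with image tangent to $V$. Each extends to a $K$-equivariant biholomorphism
from a neighborhood of $K/H$ in $K^\C\times_{H^\C}V$ onto a neighborhood of
$K\cdot x$.
\end{enumerate}
We write $(M_P,\omega_g)=X\qu K$ if there is a biholomorphism
$M_P\simeq X\qu K$ under which $\omega_g$ and the reduced form agree on a
dense open set.

A function on a K\"ahler manifold is \emph{nearly holomorphic} of degree at
most $d$ if, in local coordinates $z_a$ with local potential $\rho$, it is
a polynomial of degree at most $d$ in the $\partial\rho/\partial z_a$ with
holomorphic coefficients. This does not depend on the choices. For a
holomorphic function $\varphi$, let $D_\varphi$ be the vector field of type
$(0,1)$ with
\[
D_\varphi(\partial\rho/\partial z_a)=\partial\varphi/\partial z_a
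\quad\text{for all }a.
\]
It is a universal multiple of the Poisson bracket with $\varphi$, and it
lowers the degree of nearly holomorphic functions. For $m\in\fg^*$ we write
$D_m$ both for $D_{\pa mw}$ on $G^\C$ and for $D_{\pa mw\circ\pi}$ on $X$.
We write $\partial_m$ for the derivative in the direction $m$ on $\fg^*$.
Since $\partial f/\partial w=\eta$ and $s=dg$, on $G^\C$ we have
\begin{equation}\label{eq-D}
D_m\eta=m,\qquad D_m\pa{m'}{\bar w}=\Hess g(m,m'),\qquad
|\chi^m|^2=e^{\partial_mg}.
\end{equation}

\begin{lemma}\label{lem-near}
Suppose that $(M_P,\omega_g)=X\qu K$. Then $G^\C$ lies in the open stratum.
If $E$ is invariant and nearly holomorphic of degree at most $d$ near the
preimage in $Z$ of an open set $U\subset G^\C$, then
\[
E\red=\sum_{|\alpha|\le d}c_\alpha\eta^\alpha,\qquad
(D_mE)\red=\sum_{|\alpha|\le d}c_\alpha\,\partial_m\eta^\alpha
\]
with $c_\alpha$ holomorphic on $U$.
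\end{lemma}

\begin{proof}
By (Q2) and (\ref{eq-D}), the reduction of the smooth function
$D_m(\pa{m'}{\bar w}\circ\pi)$ equals $\Hess g(m,m')$ on a dense subset of
$G^\C$, hence on all of it. This form is nondegenerate. By (Q2) again, the
$dw_i$ are independent on every stratum meeting $G^\C$. Such a stratum has
dimension $n$, so it is open.

It follows that $(D_mE)\red=D_m(E\red)$ on $U$, so any $d+1$ of the $D_m$
annihilate $E\red$. The fields $D_1,\dots,D_n$ given by a basis of $\fg^*$
form a frame of $T^{0,1}G^\C$ with $D_i\eta_j=\delta_{ij}$. They commute,
because their brackets are of type $(0,1)$ and annihilate $\eta$. For
$|\alpha|=d$ the function $c_\alpha=D^\alpha E\red/\alpha!$ is therefore
holomorphic. Subtract $\sum_{|\alpha|=d}c_\alpha\eta^\alpha$ and repeat.
\end{proof}

\section{Rational Legendre transforms and polynomial approximation}

The first lemma produces the affine functions $\ell_j$; compare
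\cite{Sa,Ka,Hu}.

\begin{lemma}\label{lem-horn}
Let $g_0$ be a smooth function on a connected open subset of $\fg^*$.
Suppose that $R_m=e^{\partial_mg_0}$ is a rational function for all
$m\in\Z_G^*$. Then there are pairwise nonproportional functions
$\ell_j=u_j-\lambda_j$, with $0\ne u_j\in\Z_G$ and $\lambda_j\in\C$, and
constants $c_m$, such that
\[
R_m=c_m\prod_j\ell_j^{\pa m{u_j}},\qquad
\Hess g_0=\sum_j\frac{u_j\otimes u_j}{\ell_j}.
\]
\end{lemma}

\begin{proof}
Let $q$ be an irreducible complex polynomial. The order of $R_m$ along $q$
is additive in $m$, so it equals $\pa m{u_q}$ for some $u_q\in\Z_G$. Up to
scalars, only finitely many $q$ have $u_q\neq0$. Logarithmic
differentiation gives $\Hess g_0=\sum_qu_q\otimes dq/q$. By symmetry
$\sum_qu_q\wedge dq/q=0$, so $q$ divides $u_q\wedge dq$. Comparing degrees,
$u_q\wedge dq=0$. Thus if $u_q\ne0$ then $q$ is a polynomial in $u_q$.
Being irreducible, it is a multiple of some $u_q-\lambda_q$.
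\end{proof}

The next lemma is a quantitative form of the approximation in \cite{BT}.

\begin{lemma}\label{lem-approx}
Let $\zeta$ be a smooth map from a neighborhood of $0\in\R^r$ to $\C^r$
whose complex $r\times r$ Jacobian matrix is invertible at $0$. Let $E$ be
smooth near $0$. Then $0$ has a neighborhood $B$ with the following
property. For every $k$ there are holomorphic polynomials $Q_d$,
$d=1,2,\dots$, of degree $O(d)$ and of size $e^{O(d)}$ on the unit ball
about $\zeta(0)$, such that $|E-Q_d\circ\zeta|=O(d^{-k})$ on $B$.
\end{lemma}

\begin{proof}
After a complex affine change of coordinates and a cutoff, we may assume
that $E$ and $\zeta(x)-x$ are compactly supported on $\R^r$ and that
$\|d\zeta-I\|\le1/4$. Write $[z]^2=\sum z_i^2$. If $\|A-I\|\le1/4$, then
$\re[Av]^2\ge|v|^2/2$ for real $v$, and
$\det A\int e^{-[Av]^2}dv=\pi^{r/2}$ by analytic continuation in $A$.
Consider the entire functions
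\[
E_\epsilon(z)=(\pi\epsilon^2)^{-r/2}\int
e^{-[z-\zeta(y)]^2/\epsilon^2}E(y)\det d\zeta(y)\,dy .
\]
Put $A=\int_0^1d\zeta(x+t\epsilon v)\,dt$. The substitution
$y=x+\epsilon v$ gives
\[
E_\epsilon(\zeta(x))=\pi^{-r/2}\int e^{-[Av]^2}
(E\det d\zeta)(x+\epsilon v)\,dv .
\]
The right side is smooth in $\epsilon\in\R$, with derivatives bounded
uniformly in $x$, and equals $E(x)$ at $\epsilon=0$. Choose
$c_1,\dots,c_{2k}$ with $\sum_ic_i=1$ and $\sum_ic_i\,i^a=0$ for $0<a<2k$.
By Taylor's formula, $\sum_ic_iE_{i/\sqrt d}\circ\zeta=E+O(d^{-k})$.
The entire function $\sum_ic_iE_{i/\sqrt d}$ has size $e^{O(d)}$ on any
fixed bounded set. By Cauchy's estimates, its Taylor polynomial of a
suitable degree $O(d)$ differs from it by at most $e^{-d}$ on a prescribed
ball. Take this polynomial for $Q_d$.
\end{proof}

We also need Bernstein's converse.

\begin{lemma}\label{lem-bernstein}
Let $E$ be a function on the interior of a compact convex body. Suppose
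that for every $k$ there are polynomials $q_d$ of degree $O(d)$ with
$\sup|E-q_d|=O(d^{-k})$. Then $E$ extends smoothly to the body.
\end{lemma}

\begin{proof}
Markov's inequality says that $\sup|dq|\le c(\deg q)^2\sup|q|$ on the body.
Hence the series $\sum_i(q_{2^{i+1}}-q_{2^i})$ converges in $C^a$ when
$2a<k$. All derivatives of $E$ thus extend continuously, and Whitney's
extension theorem applies.
\end{proof}

\section{Dual potentials near a face}

Throughout this section $(M_P,\omega_g)=X\qu K$. We study $g$ near a point
in the relative interior of a proper face $F$. Translating $P$, we take
this point to be $0$.

Split $G=G'\times G''$, where $\fg''$ is the annihilator of $F$, and split
$w$, $s$ and $\eta$ accordingly. There is a pointed cone
$C\subset(\fg'')^*$ such that $P\subset\{\eta''\in C\}$, with equality near
$0$. The variety $M_P$ contains the open set $(G')^\C\times M_C$, where
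$M_C$ is the affine toric variety of $C$. If $o\in M_C$ is the fixed point,
the orbit corresponding to $F$ is $O_F=(G')^\C\times\{o\}$. Let $m_i$ be
finitely many nonzero generators of the semigroup of lattice points in $C$.
The compact sets
\[
\Omega=\{|\chi^{m_i}|\le\delta\text{ for all }i\}\subset M_C,\qquad0<\delta<1,
\]
form a neighborhood basis of $o$. Let $\Av$ denote averaging over $G''$.
The average of a holomorphic function on the interior of $\Omega$, or on
its intersection with the torus, is constant.

The convex function $f_F(s')=\inf_{s''}f(s',s'')$ is finite, since
$f\ge-g(0)$. Its Legendre--Fenchel dual is $g|_F$. Let $s_0'$ be a
subgradient of $g|_F$ at $0$, so that
\begin{equation}\label{eq-subgr}
0\text{ is a subgradient of }f_F\text{ at }s_0'.
\end{equation}
By (Q2), the complement of a proper analytic subset of $O_F$ lies in one
stratum. The $G$-orbit $\{s'=s_0'\}\subset O_F$ is totally real of maximal
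dimension, so it contains a point $y=(w_0',o)$ of this complement. Choose
$x\in Z$ over $y$. The letter $\Delta$ will denote a small polydisc about
$w_0'$. The preimages in $Z$ of the sets $\Delta\times\Omega$ form a
neighborhood basis of $K\cdot x$ in $Z$.

\begin{lemma}\label{lem-normal}
The function $f$ extends continuously to a neighborhood of $y$, and the
potential $\rho$ of \textup{(Q1)} can be chosen so that $\rho\red=f$.
\end{lemma}

\begin{proof}
On the part of $\Delta\times\mathring\Omega$ in $G^\C$, the function
$\rho\red-f$ is pluriharmonic by Lemma~\ref{lem-near}. The
$w''$-derivatives of its average are real and holomorphic, hence constant.
So
\[
\Av\rho\red-f=\beta(w')+\pa c{s''}
\]
with $\beta$ pluriharmonic. Let $\xi\in\fg''$ be nonpositive on $C$. Along
a ray $s''+t\xi$, $t\geq 0$, the function $f$ is nonincreasing and bounded
below, and $\Av\rho\red$ is bounded. Hence $\pa c\xi=0$. Such $\xi$ span
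$\fg''$, so $c=0$ and $f$ extends continuously.

Now $(\rho\red-f)\circ\pi$ is continuous near $K\cdot x$ and pluriharmonic
off a nowhere dense analytic set, so it is pluriharmonic. It is annihilated
by $\fk^\C$. Subtract it from $\rho$.
\end{proof}

Next we choose a convenient slice. The components of $dw'$ are independent
on the stratum through $y$. Their Gram matrix is a matrix of Poisson
brackets, so by (Q2) the components of $d(w'\circ\pi)$ are independent at
$x$. They vanish on $\fk^\C\cdot x$. Let $W\subset V$ be their common
kernel. Using $w'\circ\pi$ and the orthogonal projection to $W$ as new
equivariant coordinates on the slice in (Q3), we arrange that
\[
V=\fg'_\C\oplus W,\qquad w'\circ\pi[\gamma,v]=w_0'+a
\quad\text{for }v=(a,b),\ \gamma\in K^\C .
\]

Let $\fm$ be an $H$-invariant complement of $\fh$ in $\fk$. Every point
near $K\cdot x$ is $K$-equivalent to some $[\exp(\sqrt{-1}\xi),v]$ with
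$\xi\in\fm$ and $v\in V$ small. At $x$ the derivative of $\mu|_\fm$ with
respect to $\xi$ is invertible, and $d\mu$ vanishes on $V$. So the equation
$\mu|_\fm=0$ has a unique small solution $\xi(v)$. It is smooth,
$H$-equivariant and $O(|v|^2)$. Put
\[
\sigma(v)=[\exp(\sqrt{-1}\xi(v)),v].
\]
Near $K\cdot x$ we have $Z\subset K\cdot\sigma(V)$.

\begin{lemma}\label{lem-local}
For every small $\Omega$ there are $\Delta$ and $\varepsilon>0$ with the
following property. If $w'\in\Delta$, $\eta''\in\mathring C$ and
$|\eta''|\le\varepsilon$, then the equation
$\partial f/\partial s''=\eta''$ has a unique solution $s''$, and the
corresponding $G''$-orbit lies in the interior of $\Omega$.
\end{lemma}

\begin{proof}
Since $\mu(x)=0$ and $\xi(v)=O(|v|^2)$, the functions $\rho(\sigma(v))$ and
$\rho[1,v]$ have the same $2$-jet at $0$. By strict plurisubharmonicity
there is an $H$-invariant holomorphic polynomial $q$ on $W$ with
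$q(0)=f(y)$ and $\rho(\sigma(0,b))>\re q(b)$ for small $b\ne0$. It descends
to a holomorphic function near $y$. Thus $f>\re q$ on
$\{w_0'\}\times(\Omega\setminus\{o\})$. Averaging gives $f>f(y)$ there.

Choose $c>0$, a point $s_1''$ of the torus inside $\Omega$, and then
$\Delta$, so that $f>f(y)+3c$ on $\Delta\times\partial\Omega$ and
$f(s',s_1'')<f(y)+c$ on $\Delta$. Choose $\varepsilon$ so that
$|\pa{\eta''}{s_1''}|<c$. Since $\eta''$ is a combination of the $m_i$ with
positive coefficients, $\pa{\eta''}{s''}$ is negative on $\Omega$ and tends
to $-\infty$ at the complement of the torus. Hence $\pa{\eta''}{s''}-f$
attains its maximum over $\{w'\}\times\Omega$ at an interior point in the
torus. Uniqueness follows from strict convexity.
\end{proof}

So $(s',\eta'')$ can be used as coordinates. The next lemma is the main
step.

\begin{lemma}\label{lem-smooth}
Let $E$ be a smooth $K$-invariant function near $K\cdot x$ whose reduction
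depends only on $s$. As a function of $(s',\eta'')$, the reduction extends
smoothly to a neighborhood of $(s_0',0)$ in $\fg'\times C$.
\end{lemma}

\begin{proof}
Let $p(v)\in W^*$ be the holomorphic partial derivative
$\partial_b\rho[\gamma,v]$, evaluated at $\gamma=\exp(\sqrt{-1}\xi(v))$.
Restrict $a$ to real values, and consider the $H$-equivariant map
\[
\zeta:\fg'\oplus W\to\fg'_\C\oplus W\oplus W^*,\qquad\zeta(v)=(v,p(v)).
\]
Its Jacobian matrix at $0$ is invertible, because $d\xi(0)=0$ and the Levi
form of $\rho$ is nondegenerate on $W$. Fix $k$ and apply
Lemma~\ref{lem-approx} to $E\circ\sigma$. After averaging, we may assume
that the polynomials $Q_d$ are invariant under $H$, hence under $H^\C$.
Then
\[
\widehat Q_d[\gamma,v]=Q_d\big(v,\partial_b\rho[\gamma,v]\big)
\]
is a well defined, $K$-invariant, nearly holomorphic function of degree
$O(d)$. It equals $Q_d(v,p(v))$ at $\sigma(v)$. Hence there is a set
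$\Delta\times\Omega$, independent of $k$ and $d$, on which
$(\widehat Q_d)\red$ has size $e^{O(d)}$, and on which it differs from
$E\red$ by $O(d^{-k})$ wherever $a=w'-w_0'$ is real. Both estimates are
preserved by $\Av$.

For $m\in(\fg')^*$ the function $\pa mw\circ\pi$ does not depend on $b$, so
$D_m\widehat Q_d=0$. By Lemma~\ref{lem-near}, $(\widehat Q_d)\red$ is a
polynomial in $\eta''$ alone, with holomorphic coefficients. Therefore
\[
\Av(\widehat Q_d)\red=q_d(a,\eta''),
\]
where $q_d$ is holomorphic in $a$ and is a polynomial of degree $O(d)$ in
$\eta''$. Shrink $\Delta$ as in Lemma~\ref{lem-local}. Then for all
$\eta''\in\mathring C$ with $|\eta''|\le\varepsilon$ we have
\[
|q_d(a,\eta'')|\le e^{O(d)}\ \text{ on }\Delta,\qquad
|q_d(a,\eta'')-E\red(s_0'+2a,\eta'')|=O(d^{-k})\ \text{ for real }a.
\]
By the first estimate, truncating the Taylor series in $a$ at a suitable
degree $O(d)$ changes $q_d$ by at most $e^{-d}$ on the polydisc of half the
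radius. Now apply Lemma~\ref{lem-bernstein}.
\end{proof}

\begin{lemma}\label{lem-germ}
There are admissible functions $\ell_j$ vanishing on $F$ such that
$g-\sum\ell_j\log\ell_j$ is smooth near $0$ in $P$. The Hessian of $g|_F$
at $0$ is positive definite.
\end{lemma}

\begin{proof}
Consider the partial Legendre transform
$\tilde g(s',\eta'')=\pa{\eta''}{s''}-f$, and let $\Theta$ be the Euler
vector field in $\eta''$. Then
\[
\partial\tilde g/\partial\eta''=s'',\qquad
\partial\tilde g/\partial s'=-\eta',\qquad(\Theta-1)\tilde g=f .
\]
By Lemmas~\ref{lem-normal} and \ref{lem-smooth}, the functions $f$ and
$|\chi^{m_i}|^2$ are smooth in $(s',\eta'')$ up to the boundary. Write
$f=f_0(s')+L(s',\eta'')+r(s',\eta'')$, with $L$ linear in $\eta''$ and
$r=O(|\eta''|^2)$. The function
\[
h_1=-f_0+\int_0^1r(s',t\eta'')\,t^{-2}dt
\]
is smooth up to the boundary, and $(\Theta-1)h_1=f_0+r$. So
$g_0=\tilde g-h_1$ satisfies $(\Theta-1)g_0=L$. Differentiating in the
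direction $m\in(\fg'')^*$ gives $\Theta\,\partial_mg_0=L(s',m)$. Hence
\[
e^{\partial_{m_i}g_0}=|\chi^{m_i}|^2e^{-\partial_{m_i}h_1}
\]
is homogeneous in $\eta''$. It is also smooth at the vertex of $C$, so by
Taylor's formula it is a homogeneous polynomial.

The $m_i$ generate the weight lattice of $G''$, so Lemma~\ref{lem-horn}
applies to $g_0(s',\cdot)$ for each $s'$. By homogeneity all $\lambda_j$
vanish. Since the $e^{\partial_{m_i}g_0}$ are polynomials,
$\pa{m_i}{u_j}\ge0$. Thus the $\ell_j=u_j$ are admissible and vanish on
$F$. There are only countably many possible Hessians
$\sum u_j\otimes u_j/u_j$, so by continuity the Hessian does not depend on
$s'$. Hence $g_0-\sum\ell_j\log\ell_j$ is affine in $\eta''$, with
coefficients smooth in $s'$. We conclude that
\[
\tilde g=\sum\ell_j\log\ell_j+\tilde h(s',\eta'')
\]
with $\tilde h$ smooth up to the boundary.

It remains to pass from $s'$ to $\eta'=-\partial\tilde h/\partial s'$. The
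function $\tilde g(s',\cdot)$ is the Legendre--Fenchel dual of
$f(s',\cdot)$, so its limit at $0$ along a ray is $-f_F(s')$. Thus
$\tilde h(s',0)=-f_F(s')$, and $\eta'(s_0',0)=0$ by (\ref{eq-subgr}). In
the interior, $\partial\eta'/\partial s'$ is the inverse of the positive
matrix $\partial^2g/\partial\eta'^2$. By (\ref{eq-D}), the entries of the
latter are reductions of Poisson brackets of components of $w'\circ\pi$ and
$\bar w'\circ\pi$. These are smooth near $K\cdot x$, so the entries are
bounded. Hence $\partial\eta'/\partial s'$ is positive definite at
$(s_0',0)$.

It follows that $(s',\eta'')\mapsto(\eta',\eta'')$ is a diffeomorphism from
a neighborhood of $(s_0',0)$ in $\fg'\times C$ onto a neighborhood of $0$
in $P$. Since $g=\tilde g+\pa{\eta'}{s'}$, this proves the first claim. The
Hessian of $g|_F$ is $(\partial\eta'/\partial s')^{-1}$ by continuity,
which proves the second.
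\end{proof}

Replacing proportional $\ell_j$ by their sum changes
$\sum\ell_j\log\ell_j$ by an affine function. So we can always arrange that
no two of them are proportional.

\begin{theorem}\label{thm-nec}
If $(M_P,\omega_g)=X\qu K$, then $g$ has the form \textup{(\ref{eq-g})} and
has positive definite Hessian on every open face. If no two $\ell_j$ are
proportional, then those that vanish somewhere on $P$ are determined by
$g$.
\end{theorem}

\begin{proof}
For each $\eta\in P$, Lemma~\ref{lem-germ} gives a finite set $J(\eta)$ of
pairwise nonproportional admissible functions vanishing at $\eta$, such
that $g-\sum_{J(\eta)}\ell\log\ell$ is smooth near $\eta$. (For
$\eta\in\mathring P$ it is empty.) This set is unique. Indeed, for two such
sets the difference of the sums $\sum d\ell\otimes d\ell/\ell$ is bounded
near $\eta$ in $\mathring P$ and homogeneous of degree $-1$ about $\eta$.
So it vanishes as a rational function, and we compare residues.

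By uniqueness, $J(\eta_1)=\{\ell\in J(\eta)\mid\ell(\eta_1)=0\}$ for
$\eta_1$ near $\eta$. So for a given $\ell$ the condition
$\ell\in J(\eta)$ is open and closed on the face $P\cap\{\ell=0\}$. Every
face contains a vertex. Hence $J=\bigcup_\eta J(\eta)$ is finite, and
$J(\eta)=\{\ell\in J\mid\ell(\eta)=0\}$. Thus $g-\sum_J\ell\log\ell$ is
smooth on $P$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem-normal} works at every point of $O_F$. As $f$
is nonincreasing along the rays used there, its extension restricts to
$f_F$ on $O_F$. So the induced metric on $O_F$ has dual potential $g|_F$.
If $0\in F$, it is given by (\ref{eq-omega}) restricted to $F$, with the
terms for which $\ell_j|_F=0$ omitted. This extends the formulas for faces
in \cite[\S5]{BGL}.
\end{remark}

\section{From dual potentials back to quotients}

Now let $g$ be a dual potential of the form (\ref{eq-g}), with positive
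definite Hessian on every open face. In this section we also allow positive
constants among the $\ell_j$. Since $dg:\mathring P\to\fg$ is a
diffeomorphism, $g$ is not $C^1$ near any boundary point. So every facet is
cut out by some $\ell_j$. Therefore $\iota=(\ell_1,\dots,\ell_N)$ embeds
$\fg^*$ in $\R^N$, and $\iota(P)=\iota(\fg^*)\cap\R^N_{\ge0}$.

Give $\C^N$ the form $\sqrt{-1}\sum d\zeta_j\wedge d\bar\zeta_j$, and put
$t_j=|\zeta_j|^2$. Let $K$ be the kernel of the surjection $\T^N\to G$
defined by the $u_j$. Choose its moment map so that
$Z=\{t\in\iota(P)\}$. For $\hat h\in C^\infty(\R^N)$ with
$\hat h\circ\iota=h$, put
\[
z_j=\zeta_j\exp\tfrac12\big(1+\partial_j\hat h(t)\big),\qquad
A(t)=\big(\delta_{jk}+\sqrt{t_jt_k}\,\partial_j\partial_k\hat h(t)\big).
\]

\begin{lemma}\label{lem-construct}
The $z_j$ are local holomorphic coordinates for a $\T^N$-invariant K\"ahler
structure on the symplectic manifold $X=\{\zeta\mid A(t)>0\}$. If $A>0$ on
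$\iota(P)$, then $X\qu K=(M_P,\omega_g)$.
\end{lemma}

\begin{proof}
By equivariance it suffices to check the first claim where all
$\zeta_j\ge0$. There, up to a positive rescaling of each $z_j$, the
differential of $\zeta\mapsto z$ is $A$ on real vectors and the identity on
imaginary vectors. Since $A$ is symmetric and positive, the pulled back
complex structure is compatible with the symplectic form.

Let $F$ be a face, and let $m$ be a lattice point of the tangent cone to
$P$ along $F$. The function $\prod_jz_j^{\pa m{u_j}}$ is $K$-invariant and
holomorphic near $\{t\in\iota(\mathring F)\}$. Declaring it to be $\chi^m$
defines an equivariant holomorphic map $X\qu K\to M_P$. In the notation of
Section~4, the part of $X\qu K$ over $\mathring F$ is
$\mathring F\times G'$. It is mapped to $O_F$ by $s'=d(g|_F)$, because for
$m$ tangent to $F$
\[
\log|\chi^m|^2=\sum_{\ell_j|_F\ne0}\pa m{u_j}
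(\log\ell_j+1+\partial_j\hat h)=\partial_mg .
\]

The map $d(g|_F):\mathring F\to\fg'$ is injective by strict convexity. It
is also onto. Indeed, $g$ is superlinear because $f$ is finite, so
$g-\pa\cdot{s'}$ has a minimum on $F$. The terms $\ell_j\log\ell_j$ keep
this minimum off the relative boundary. Thus $X\qu K\to M_P$ is a
holomorphic bijection of normal spaces of dimension $n$, hence a
biholomorphism. On $G^\C$ the reduced form is invariant, with Lagrangian
orbits and moment map $\eta=(dg)^{-1}(s)$. So it is $\omega_g$.
\end{proof}

\begin{theorem}\label{thm-main}
For a dual potential $g$ on $P$ the following are equivalent.
\begin{enumerate}
\item $(M_P,\omega_g)$ is a K\"ahler quotient of a smooth K\"ahler manifold
by a compact Lie group.
\item $g=\sum\ell_j\log\ell_j+h$ with finitely many admissible $\ell_j$ and
$h\in C^\infty(P)$, and $g$ has positive definite Hessian on every open
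face.
\item For some $N$, $(M_P,\omega_g)$ is a K\"ahler quotient, by a closed
subgroup of $\T^N$, of an $N$-dimensional K\"ahler manifold with an
effective isometric Hamiltonian action of $\T^N$.
\end{enumerate}
In that case $\omega_g$ is given by \textup{(\ref{eq-omega})}. If $P$ is
compact, the manifold in \textup{(3)} can be taken to be $\C P^N$ with a
$\T^N$-invariant K\"ahler metric.
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2) by Theorem~\ref{thm-nec}.
Formula (\ref{eq-omega}) follows from $f=\pa\eta{dg}-g$.

Assume (2). Choose $h_0\in C^\infty(\R^N)$ with $h_0\circ\iota=h$, and an
affine map $b$ on $\R^N$ with zero set $\iota(\fg^*)$. Write $\sqrt t\,v$
for the vector $(\sqrt{t_j}\,v_j)$. We claim that
\begin{equation}\label{eq-pos}
|v|^2+\Hess h_0(\sqrt t\,v,\sqrt t\,v)>0\qquad
\text{if }v\neq0\text{ and }db(\sqrt t\,v)=0
\end{equation}
for $t\in\iota(P)$. Indeed, let $t\in\iota(\mathring F)$. Then
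$\sqrt{t_j}\,v_j=\pa m{u_j}$ for some $m$ tangent to $F$, and the left side
equals $\sum_{t_j=0}v_j^2+\Hess(g|_F)(m,m)$.

Put $\hat h=h_0+\kappa|b|^2$, with $\kappa$ a smooth function. On
$\iota(P)$ the second term adds $2\kappa\,|db(\sqrt t\,v)|^2$ to the
quadratic form of $A$. By (\ref{eq-pos}) and compactness, $A>0$ on any
compact part of $\iota(P)$ once $\kappa$ is large enough there. Choose such
a $\kappa$ by a partition of unity. Lemma~\ref{lem-construct} gives (3).

If $P$ is compact, first add $R-\sum\ell_j$ to the list, with $R$ large,
and adjust $h$. Then $\iota(P)$ lies in the simplex
$\Sigma=\{t\ge0,\ \sum t_j=R\}$, and $K$ contains the diagonal circle. By
compactness, (\ref{eq-pos}) holds for all $t\in\Sigma$ with $|b(t)|<\delta$,
for some $\delta>0$. Let $0\le\beta\le1$ be a cutoff function with
$\beta(0)=1$ and support in $\{|b|<\delta\}$, and put
$\hat h=\beta(b)h_0+\kappa|b|^2$ with $\kappa$ constant. When
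$db(\sqrt t\,v)=0$, the quadratic form of $A$ is $(1-\beta)|v|^2$ plus
$\beta$ times the left side of (\ref{eq-pos}), so it is positive. Hence
$A>0$ on all of $\Sigma$ for large $\kappa$. The quotient of $X$ by the
diagonal circle is then a compact toric K\"ahler manifold with polytope
$\Sigma$, that is, a projective space. Now reduce in stages.
\end{proof}

\section{Quotients of flat spaces and flag manifolds}

In this section $X=\C^N\times\cO$, where $\C^N$ is flat and $\cO$ is a
coadjoint orbit of a compact connected semisimple group $U$, with its
invariant K\"ahler structure. Either factor may be a point. The group $K$
is any closed subgroup of $U(N)\times U$, and $\mu$ is any equivariant
moment map.

\begin{lemma}\label{lem-rational}
If $(M_P,\omega_g)=X\qu K$, then $e^{\partial_mg}$ is a rational function
for every $m\in\Z_G^*$.
\end{lemma}

\begin{proof}
The functions $z_a$ and $\bar z_a$ on $\C^N$ are nearly holomorphic. So are
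the linear functions on $\cO$ (compare \cite{Sc}): the Hamiltonian of a
holomorphic Killing field $\xi$ is locally a multiple of $\xi^{1,0}\rho$
plus a holomorphic function. The algebra generated by all these functions
is closed under conjugation, and its $K$-invariants separate $K$-orbits.

Let $E$ be such an invariant. By Lemma~\ref{lem-near}, the Fourier
component of weight $m$ of $E\red$ on $G^\C$ is $\chi^mp(\eta)$ with $p$ a
polynomial. Its conjugate is a Fourier component of $\bar E\red$, so it
equals $\chi^{-m}q(\eta)$ with $q$ a polynomial. If $p\ne0$, then
$e^{\partial_mg}=|\chi^m|^2=q/\bar p$ is rational. The weights that occur
in this way generate $\Z_G^*$, since otherwise a nontrivial element of $G$
would fix every $E\red$.
\end{proof}

Lemma~\ref{lem-horn} now gives functions $\ell_j$, but with complex
constants $\lambda_j$. To prove that they are admissible we need two
standard constructions.

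\begin{lemma}\label{lem-affine}
Every $x\in Z$ has a $K^\C$-invariant affine Zariski neighborhood $Y$ on
which $\pi$ and $\rho$ as in \textup{(Q1)} exist and satisfy
$\rho\ge\rho\red\circ\pi$.
\end{lemma}

\begin{proof}
Let $\tau$ denote a pair consisting of a K\"ahler class on $\cO$ and a
level in $(\fk^*)^K$. The corresponding data $(\omega_\tau,\mu_\tau)$
depend affinely on $\tau$, and integral $\tau$ correspond to
$K$-equivariant line bundles. Let $H=K_x$. For integral $\tau$,
$\mu_\tau(x)|_\fh$ is up to sign the weight of $\fh$ on the fiber at $x$.
So the condition $\mu_\tau(x)|_\fh=0$ defines a rational subspace
$\Lambda$, which contains the given parameter $\tau_0$.

For $\tau\in\Lambda$ near $\tau_0$, solve
$\mu_\tau(\exp(\sqrt{-1}\xi)x)|_\fm=0$ for small $\xi\in\fm$, with $\fm$ as
in Section~4. By uniqueness $\xi$ is fixed by $H$. Along the path
$\exp(\sqrt{-1}t\xi)x$ of $H$-fixed points, $\mu_\tau|_\fh$ is constant. So
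$\mu_\tau$ has a zero on $K^\C x$.

Write $\tau_0=\sum c_i\tau_i$ as a convex combination, with $c_i>0$, of
rational points of this kind. By the Kempf--Ness theorem \cite{KN,Ki}, the
bundle of some multiple $k_i\tau_i$ has an invariant algebraic section
$q_i$ with $q_i(x)\ne0$. On $Y=\{\prod q_i\ne0\}$ put
\[
\rho=|z|^2-\sum_i\frac{c_i}{k_i}\log|q_i|^2 ,
\]
where the norms are pulled back from $\cO$. This is an invariant potential
for $\omega_X$ and $\mu$, and it is an exhaustion of $Y$. On the closure of
each $K^\C$-orbit it attains its minimum, necessarily at a point of $Z$.
The inclusion identifies $(Z\cap Y)/K$ with the affine quotient of $Y$
\cite{HL}, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-bochner}
Every $x\in X$ is the origin of a Zariski open chart $\C^d\subset X$ on
which $\omega_X$ has a real analytic potential $\rho_0$ such that the
Taylor series of $\rho_0-|\zeta|^2$ lies in the ideal
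$(\zeta_1,\dots,\zeta_d)^2$.
\end{lemma}

\begin{proof}
These are Bochner's coordinates. The product of $\C^N$ and the open Bruhat
cell centered at $x$ is a vector space on which a circle of isometries
fixing $x$ acts linearly with positive weights. Take orthonormal weight
coordinates, and a circle invariant potential $\rho_0$ with $\rho_0(0)=0$.
Then $\rho_0=\sum\psi_a(\zeta)\bar\zeta_a$ modulo $(\bar\zeta)^2$, where
$\psi_a-\zeta_a$ is a polynomial, without constant or linear terms, in
coordinates of smaller weight than $\zeta_a$. So $\psi$ is a polynomial
automorphism, and $\rho_0=|\psi|^2$ modulo $(\bar\psi)^2$. Use $\psi$ as
coordinates and conjugate.
\end{proof}

\begin{theorem}\label{thm-flat}
For a dual potential $g$ on $P$ the following are equivalent.
\begin{enumerate}
\item $(M_P,\omega_g)$ is a K\"ahler quotient of some $\C^N\times\cO$ by a
closed subgroup of $U(N)\times U$.
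\item Up to an affine function, $g=\sum\ell_j\log\ell_j$ with finitely many
admissible $\ell_j=u_j-\lambda_j$.
\item $(M_P,\omega_g)$ is a K\"ahler quotient of some flat $\C^N$ by a
closed subgroup of $\T^N$.
\end{enumerate}
In that case $|\chi^m|^2=c_m\prod\ell_j^{\pa m{u_j}}$ and
\[
\omega_g=\ddb\sum_j\big(\lambda_j\log(u_j-\lambda_j)+u_j\big).
\]
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Under (2) every facet is cut out by some $\ell_j$,
so the Hessians on the faces are positive definite. Lemma~\ref{lem-construct}
with $\hat h$ affine then gives (3). This is the computation of
\cite{G,CDG,BGL}.

Assume (1). By Lemmas~\ref{lem-rational} and \ref{lem-horn},
$\Hess g=\sum u_j\otimes u_j/\ell_j$ with pairwise nonproportional
$\ell_j=u_j-\lambda_j$ and $\lambda_j\in\C$. We must show that $\ell_j$ is
real and nonnegative at any given point of $P$. Translate this point to
$0$. The claim becomes $\lambda_j\le0$. Regarding $f=\pa\eta{dg}-g$ as a
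function of $\eta$, we have
\[
f\ge-g(0),\qquad
\partial_mf=\sum_j\pa m{u_j}\Big(1+\frac{\lambda_j}{\ell_j}\Big).
\]
Choose $x\in Z$ over $G^\C$ whose moment $\eta$ satisfies
$\ell_j(\eta)\ne0$ for all $j$. The vectors $u_j/\ell_j(\eta)$ are nonzero
and distinct. So we can choose $m\in\fg^*$ for which the numbers
$t_j=-\ell_j(\eta)/\pa m{u_j}$ are finite and distinct.

With $Y$ and $\rho$ as in Lemma~\ref{lem-affine}, put
\[
\varphi=(\rho\red-f)\circ\pi-\rho\qquad\text{on }\pi^{-1}(G^\C)\subset Y.
\]
Then $\ddb\varphi=-\omega_X$, $\varphi\red=-f$, and
$\varphi\le-f\circ\pi\le g(0)$.

In the coordinates of Lemma~\ref{lem-bochner}, let $e\in\C^d$ be the vector
of partial derivatives of $\pa mw\circ\pi$ at $0$. The field $D_m$
preserves the ideal $(\zeta)$ of Taylor series, and modulo this ideal it
equals $\sum e_a\,\partial/\partial\bar\zeta_a$. Hence for every smooth $E$
\begin{equation}\label{eq-taylor}
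(D_m^kE)(x)=\frac{\partial^k}{\partial t^k}\Big|_{t=0}E(\bar t\bar e),
\qquad t\in\C .
\end{equation}

Consider the real function $\theta(t)=(\varphi+\rho_0)(\bar t\bar e)$. It
is defined and harmonic off a closed countable set $S\subset\C$, the union
of a finite set and a discrete subset of its complement. It is bounded
above on bounded sets. By (\ref{eq-taylor}) and Section~2,
\[
\partial_t^k\theta(0)=(D_m^k\varphi)(x)=-\partial_m^kf(\eta).
\]
Therefore
\[
\partial_t\theta=-(\partial_mf)(\eta+tm)
=-\sum_j\Big(\pa m{u_j}+\frac{\lambda_j}{t-t_j}\Big)
\]
near $0$, and hence on the connected set $\C\setminus S$. Integrating
$d\theta=2\re(\partial_t\theta\,dt)$ over a small circle about $t_j$ that
misses $S$ shows that $\lambda_j$ is real. It follows that
$\theta+\lambda_j\log|t-t_j|^2$ is bounded near $t_j$. Since $\theta$ is
bounded above, $\lambda_j\le0$. This proves (2), and the formulas follow
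from (\ref{eq-D}) and (\ref{eq-omega}).
\end{proof}

\begin{remark}
The $\ell_j$ can be read off from the invariants near the single point $x$.
Let $X=\C^N$, and write $e=e(m)$, which is linear in $m$. Applying
(\ref{eq-taylor}) to $|\chi^{m'}\circ\pi|^2$ gives, for small $m$,
\[
\frac{\chi^{m'}\circ\pi\big(x+\overline{e(m)}\big)}{\chi^{m'}\circ\pi(x)}
=\prod_j\Big(\frac{\ell_j(\eta+m)}{\ell_j(\eta)}\Big)^{\pa{m'}{u_j}}.
\]
So on an affine $n$-plane through $x$ the monomials split into linear
factors, and these factors are the $\ell_j$.
\end{remark}

\subsection{Two examples}

\begin{example}\label{ex-minors}
Let $SU(r)$, $r\ge2$, act on $r\times(r+1)$ matrices $B$ by left
multiplication. The zero level consists of the $B$ with $BB^*=cI$ for some
$c\ge0$. The maximal minors $z_0,\dots,z_r$ identify the quotient with
$\C^{r+1}$. By the Cauchy--Binet formula $|z|^2=c^r$, so $f=r|z|^{2/r}$.
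Thus $\eta_i=|z_i|^2c^{1-r}$ and $\sum\eta_i=c$. Up to a linear function,
\[
g=\sum_{i=0}^r\eta_i\log\eta_i+\ell\log\ell,\qquad
\ell=(r-1)\sum_{i=0}^r\eta_i .
\]
Here $P$ is the orthant, and $\ell$ vanishes only at its vertex. By the
uniqueness in Theorem~\ref{thm-nec}, the last term cannot be replaced by
facet terms and a smooth function.
\end{example}

\begin{example}
Let $P=\{\eta\mid\pa\eta{\nu_i}\ge-1\}$, with primitive facet normals
$\nu_i$, be the polytope of a toric Fano variety, and suppose its
barycenter is $0$. Berman and Berndtsson \cite{BB} constructed a
K\"ahler--Einstein metric $\omega_g$ on $M_P$. It satisfies
$\det\Hess g=e^f$. If $P$ is not simple, this metric is not a K\"ahler
quotient of any smooth K\"ahler manifold by a compact group.

Indeed, suppose that (\ref{eq-g}) holds, and let $J$ index the $\ell_j$
that vanish at a given vertex. At distance $t$ from the vertex along an
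interior ray, $\det\Hess g$ is comparable to $t^{-n}$. By (\ref{eq-omega}),
$e^f$ is comparable to $t^{\sum_J\lambda_j}$. So $\sum_J\ell_j(0)=n$. All
the terms are positive, and each facet through the vertex contributes at
least $1$. Hence exactly $n$ facets meet there.
\end{example}

\end{document}
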